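\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\subjclass[2020]{46B03; 46A16; 46B26; 46B80}
\keywords{Lipschitz-free space, Banach--Mazur distance, interlacing graph}

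\begin{document}

\title[Optimal reduction to bounded spaces]{The optimal distortion in the reduction of Lipschitz-free spaces to bounded metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, C\'uth and Doucha proved that the Lipschitz-free space over any metric space is $3$-isomorphic to the Lipschitz-free space over a bounded one. We show that $3$ is optimal, whichever bounded space and whichever linear isomorphism are used. More generally, we construct a metric space $\MM$ such that, for every $0<p\le1$, the Banach--Mazur distance from $\F_p(\MM)$ to the class of Lipschitz-free $p$-spaces over bounded $p$-metric spaces is exactly $3^{1/p}$. The same construction shows that for $q$-metric spaces with $q<1$ the reduction can fail with every constant. We also lower the known constant for metric targets when $p<1$, and we reduce proper spaces to compact ones.
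\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Lipschitz-free space $\F(\MM)$ linearizes the Lipschitz maps defined on a metric space $\MM$, and the Lipschitz-free $p$-space $\F_p(\MM)$, $0<p\le1$, does the same for maps into $p$-Banach spaces. Many arguments about these spaces are simpler when $\MM$ is bounded, so it is useful to know how faithfully an unbounded space can be replaced with a bounded one.

Kaufmann \cite{Kau} proved that a Banach space and its unit ball have isomorphic free spaces. Albiac, Ansorena, C\'uth and Doucha \cite[Theorems A and 2.10]{AACD} obtained a reduction for all metric spaces (for $p=1$ see also \cite[Theorem 2.20]{Wea}). For every metric space $\MM$ they construct a bounded $p$-metric space $\B_p$ and a bounded metric space $\B$ with
\begin{equation}\label{eq:known}
\dBM(\F_p(\MM),\F_p(\B_p))\le 3^{1/p},\qquad \dBM(\F_p(\MM),\F_p(\B))\le 6^{1/p}.
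\end{equation}
When $p=1$ the two spaces coincide and the bound is $3$.

One might hope to replace $3$ with $1+\varepsilon$. Indeed, by a result of Kalton \cite[Proposition 4.3]{Kal04}, $\F(\MM)$ embeds almost isometrically into an $\ell_1$-sum of free spaces over balls, and such a sum is a free space over a bounded space. Lower bounds are known for particular targets. C\'uth and Kalenda \cite[Example 6.1]{CK} show that passing to the standard bounded metric on an unbounded interval costs a factor of at least $2$. However, $\F(\mathbb R)$ is isometric to $\F([0,1])$, and we know of no earlier lower bound valid for all bounded targets. Our first main result determines the optimal constant.

\begin{thmx}\label{thm:A}
There is a metric space $(\MM,d)$ of cardinality $\aleph_1$ such that
\[
\dBM(\F_p(\MM),\F_p(\B))\ge 3^{1/p}
\]
for every $0<p\le1$ and every bounded $p$-metric space $\B$. Consequently,
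\[
\max_{\NN\text{ metric}}\ \ \inf_{\B\text{ bounded $p$-metric}}\dBM(\F_p(\NN),\F_p(\B))=3^{1/p}.
\]
In particular, the optimal constant for Lipschitz-free Banach spaces is $3$.
\end{thmx}

Lipschitz-free $p$-spaces are defined over all $p$-metric spaces, and recent structural results hold over $q$-metric spaces (see \cite{AA,AAC}). The reduction in \cite{AACD}, in contrast, starts from a metric space. Our second main result shows that this hypothesis cannot be relaxed to any $q<1$.

\begin{thmx}\label{thm:B}
Let $(\MM,d)$ be the space of Theorem~\ref{thm:A} and let $0<p\le q<1$. The Lipschitz-free $p$-space over the $q$-metric space $(\MM,d^{1/q})$ is not isomorphic to $\F_p(\B)$ for any bounded $p$-metric space $\B$.
\end{thmx}

On the positive side, a small modification of the argument in \cite{AACD} improves the second estimate in \eqref{eq:known} and yields compact targets. Recall that a metric space is \emph{proper} if its closed balls are compact.

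\begin{thmx}\label{thm:C}
For every metric space $\NN$ there is a bounded metric space $\B$ such that
\[
\dBM(\F_p(\NN),\F_p(\B))\le(2+2^{1-p})^{1/p},\qquad 0<p\le1.
\]
If $\NN$ is proper, then for each $0<p\le1$ and $\varepsilon>0$ there is a compact $p$-metric space $K$ with $\dBM(\F_p(\NN),\F_p(K))\le3^{1/p}+\varepsilon$. There is also a compact metric space $K$ with $\F_p(\NN)\simeq\F_p(K)$ for all $p$.
\end{thmx}

Properness cannot be weakened to separability and completeness, by the examples of Basset, Lancien and Proch\'azka \cite{BLP} combined with \cite{AGPP}. All three theorems hold for real and complex scalars, and the proofs use no axioms beyond ZFC. Two questions that we leave open are stated in Remark~\ref{rem:open}.

The difficulty in Theorems~\ref{thm:A} and~\ref{thm:B} is that a linear isomorphism need not come from a map between points. We build $\MM$ so that it carries ``virtual points'' $\infty_1,\infty_2,\dots$, arranged like the integers on a ray, and we show that every isomorphism acts on them as a weighted composition operator. The construction uses Kalton's interlacing graphs \cite{Kal07}, which he considered over $\omega_1$ in \cite{Kal11}, with a supremum formula for the distance as in \cite{LPP}. For $p=1$ a virtual point is a weak$^*$ sequentially continuous functional on $\Lip_0(\MM)$. The use of such functionals as isomorphic invariants goes back to Semadeni \cite{Sem}, and related non-convergent filters in complete spaces were studied by Pelant \cite{Pel}.

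The paper is organized as follows. Section~\ref{sec:upper} contains the upper estimates. In Section~\ref{sec:space} we construct $\MM$ and identify its virtual points. In Section~\ref{sec:extract} we show how to pass from a virtual point of a free space to a virtual point of the underlying space. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:lower}.

\subsection{Terminology}
A space $(\NN,d)$ is \emph{$p$-metric} if $d^p$ is a metric. All such spaces have a base point $0$. The $p$-Banach space $\F_p(\NN)$ is the closed linear span of an isometric copy $\delta(\NN)$ of $\NN$, with $\delta(0)=0$. Every Lipschitz map $g$ from $\NN$ into a $p$-Banach space with $g(0)=0$ has a unique linearization $\widehat g$ on $\F_p(\NN)$, which satisfies $\widehat g\circ\delta=g$ and $\|\widehat g\|=\Lip(g)$; see \cite[Theorem 4.5]{AACD2}. We write $\F=\F_1$. The Banach--Mazur distance $\dBM(X,Y)$ is the infimum of $\|T\|\,\|T^{-1}\|$ over all isomorphisms $T$ from $X$ onto $Y$.

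A \emph{club} is a closed unbounded subset of $\omega_1$. We use that countable and diagonal intersections of clubs are clubs, and Fodor's lemma: a function with $\Phi(\alpha)<\alpha$ on a stationary set is constant on a stationary subset \cite[Chapter 8]{Jech}.

\section{Upper estimates and compact targets}\label{sec:upper}
\noindent
We follow the proof of \cite[Theorem 2.10]{AACD}, allowing weights of faster growth. Let $(\NN,d,0)$ be a metric space and let $s\ge1$. Put
\[
|x|=d(x,0),\qquad w(x)=\max\{1,|x|\}^s,\qquad \mu(x)=\delta(x)/w(x).
\]
Let $\B_p$ be the set $\mu(\NN)$ with the distance of $\F_p(\NN)$, and let $\B=\B_1$.

\begin{Proposition}\label{prop:upper}
The space $\B_p$ is bounded, and it is compact if $\NN$ is proper and $s>1$. Moreover,
\begin{align*}
\dBM(\F_p(\NN),\F_p(\B_p))^p&\le1+2s^p,\\
\dBM(\F_p(\NN),\F_p(\B))^p&\le2^{1-p}\bigl((1+s)^p+s^p\bigr).
\end{align*}
\end{Proposition}

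\begin{proof}
The map $\mu$ is continuous and injective, and $\|\mu(x)\|=|x|/w(x)\le1$. If $s>1$, then $\mu(x)\to0=\mu(0)$ as $|x|\to\infty$. This gives the first assertion.

Let $x\ne y$ with $|x|\ge|y|$, and put $u=1-w(y)/w(x)$. Then $0\le u\le1-(|y|/|x|)^s$, so $u|y|\le u|x|\le s\,d(x,y)$. Since
\[
\mu(x)-\mu(y)=\frac{\delta(x)-\delta(y)}{w(x)}-u\,\mu(y),
\]
we have
\begin{equation}\label{eq:mu}
\|\mu(x)-\mu(y)\|^p_{\F_p(\NN)}\le\Bigl(\frac{d(x,y)}{w(x)}\Bigr)^p+\Bigl(\frac{u|y|}{w(y)}\Bigr)^p .
\end{equation}
For $p=1$ equality holds, as the function $d(\cdot,y)-|y|$ shows. Hence, by concavity, the natural map $\B\to\F_p(\NN)$ is $2^{1/p-1}$-Lipschitz. The inclusion $\B_p\to\F_p(\NN)$ is $1$-Lipschitz.

Let $Z$ be $\B_p$ or $\B$, and define $f(x)=w(x)\delta_Z(\mu(x))\in\F_p(Z)$. Then
\[
f(x)-f(y)=w(y)\bigl(\delta_Z(\mu(x))-\delta_Z(\mu(y))\bigr)+u\,w(x)\,\delta_Z(\mu(x)).
\]
The last term has norm $u|x|\le s\,d(x,y)$. By \eqref{eq:mu}, $\Lip(f)^p\le1+2s^p$ if $Z=\B_p$, and $\Lip(f)^p\le(1+s)^p+s^p$ if $Z=\B$. Finally, $\widehat f$ is inverse to the linearization of the natural map $Z\to\F_p(\NN)$.
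\end{proof}

Theorem~\ref{thm:C} follows by taking $s=1$ in its first assertion, and $s>1$ close to $1$ in the others. The case $s=1$ also recovers the bound $3^{1/p}$ of \eqref{eq:known}.

\section{The metric space $\MM$ and its virtual points}\label{sec:space}

\subsection{Interlacing graphs on $\omega_1$}
For $C\subset\omega_1$, let $[C]^k$ be the set of strictly increasing $k$-tuples in $C$. Put $G_k=[\omega_1]^k$ and $G=\bigcup_{k\ge1}G_k$. For $x\in G_k$, $k\ge1$, and $y\in G$ define
\[
f_x(\alpha)=\frac1k\,\#\{i\colon x_i\ge\alpha\}\quad(\alpha<\omega_1),\qquad \Delta(x,y)=\|f_x-f_y\|_\infty .
\]
The function $f_x$ is nonincreasing, $f_x(0)=1$, and $f_x(\alpha_i)\to f_x(\alpha)$ whenever $\alpha_i\uparrow\alpha$. Moreover, $f_x(\alpha)-f_x(\alpha+1)$ equals $1/k$ at the coordinates of $x$ and $0$ elsewhere. Comparing these jumps shows that $\Delta$ is a metric on $G$ and that
\begin{equation}\label{eq:isolated}
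\Delta(x,y)\ge\frac1{2k(k+1)},\qquad x\in G_k,\quad y\in G\setminus\{x\}.
\end{equation}

Call $A\subset G_k$ \emph{null} if $A\cap[C]^k=\emptyset$ for some club $C$, and \emph{positive} otherwise. The null sets form a proper $\sigma$-ideal, and ``almost every'' (a.e.) refers to it. To \emph{shrink} a positive set is to replace it with a positive subset.

\begin{Lemma}\label{lem:comb}
Let $A\subset G_k$ be positive.
\begin{enumerate}[label=(\roman*)]
\item If $1\le k\le l$ and $A'\subset G_l$ is positive, there are $x\in A$ and $y\in A'$ with $\Delta(x,y)\le1/k$.
\item For every $\Phi\colon A\to\omega_1$ there are $i\in\{0,\dots,k\}$ and $\eta\colon\omega_1\to\omega_1$ such that $x_i\le\Phi(x)<\eta(x_i)$ on a positive subset of $A$. Here $x_0=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k\ge1$ and any $A\subset G_k$, let $\partial A$ be the set of $u\in G_{k-1}$ for which $\{\alpha\colon(u,\alpha)\in A\}$ is stationary. We claim that $A$ is null if and only if $\partial A$ is null. If $A$ misses $[C]^k$, then $\partial A$ misses $[C]^{k-1}$. Conversely, suppose that $\partial A$ misses $[C]^{k-1}$. For $u\in[C]^{k-1}$ choose a club $C_u$ with $(u,\alpha)\notin A$ for $\alpha\in C_u$. The set of those $\alpha\in C$ that belong to $C_u$ for all $u\in[C\cap\alpha]^{k-1}$ contains a club $C'$, and $A$ misses $[C']^k$.

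(i) By the claim, $\partial^kA$ consists of the empty tuple, and each element of $\partial^jA$ has unboundedly many extensions in $\partial^{j-1}A$. The same holds for $A'$. Choosing coordinates one at a time, we find $x\in A$ and $y\in A'$ whose coordinates $x_i$, $y_j$ are distinct and ordered like the numbers $i/k$, $j/l$, with ties broken arbitrarily. If exactly $i$ coordinates of $x$ and $j$ coordinates of $y$ lie below $\alpha$, then $i/k\le(j+1)/l$ and $j/l\le(i+1)/k$. Thus $|f_x(\alpha)-f_y(\alpha)|\le1/k$.

(ii) We use induction on $k$, the case $k=0$ being trivial. If $\Phi(x)\ge x_k$ on a positive set, take $i=k$; the function $\eta$ exists because only countably many tuples have a given last coordinate. Otherwise we may assume that $\Phi(x)<x_k$ on $A$. By Fodor's lemma, for each $u\in\partial A$ the function $\Phi(u,\cdot)$ has a constant value $\Phi'(u)$ on a stationary set. Apply the induction hypothesis to $\Phi'$, and then the claim.
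\end{proof}

\subsection{Virtual points}
Put $k_1=3$ and $k_{n+1}=3^{k_n}$. Fix a partition of $\Nat=\{1,2,\dots\}$ into infinite sets $I_t$, $t\in\Nat$. We write $L(g)$ for the Lipschitz constant of a map $g$ between metric spaces, and $\rho(E,E')$ for the infimum of the distances between points of $E$ and points of $E'$.

\begin{Definition}\label{def:point}
A \emph{$t$-point} of a metric space $(\NN,\rho)$ is a family $\bb=(b_n\colon A_n\to\NN)_{n\in I}$, where $I\subset I_t$ is infinite and each $A_n\subset G_{k_n}$ is positive, with the following property. There are $K,\gamma>0$ such that
\[
\rho(b_n(A),b_m(A'))\le Kk_n^{-\gamma}
\]
whenever $n<m$ are consecutive elements of $I$ and $A\subset A_n$, $A'\subset A_m$ are positive.
\end{Definition}

\begin{Lemma}\label{lem:eval}
Let $\bb$ be as above and put $\varepsilon_n=K\sum_{m\ge n}k_m^{-\gamma}=O(k_n^{-\gamma})$. For every Lipschitz map $g$ from $\NN$ into a separable complete metric space $Y$ there is a unique $g(\bb)\in Y$ such that
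\[
\dist\bigl(g(b_n(x)),g(\bb)\bigr)\le L(g)\varepsilon_n\quad\text{for all $n\in I$ and a.e. }x\in A_n.
\]
\end{Lemma}

\begin{proof}
Let $Y_n$ be the set of $y\in Y$ all of whose neighborhoods have positive preimage under $g\circ b_n$. Since $Y$ has a countable base, $g(b_n(x))\in Y_n$ for a.e.\ $x\in A_n$. If $n<m$ are consecutive in $I$, every point of $Y_n$ is within $L(g)Kk_n^{-\gamma}$ of every point of $Y_m$. Hence all sequences $(y_n)_{n\in I}$ with $y_n\in Y_n$ converge to a common limit, and this limit satisfies the estimate.
\end{proof}

A Lipschitz image of a $t$-point is a $t$-point. Shrinking the sets $A_n$, or discarding finitely many indices, does not change the values $g(\bb)$. Given countably many maps $g_i$ as in Lemma~\ref{lem:eval}, we can choose points $a_n\in\NN$ with $\dist(g_i(a_n),g_i(\bb))\le L(g_i)\varepsilon_n$ for all $i$ and $n$. This has two consequences.
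\begin{enumerate}[label=(P\arabic*)]
\item An identity or a non-strict inequality between continuous expressions in finitely many such maps holds at $\bb$ if it holds on $\NN$.
\item If $g_i\to g$ pointwise and $\sup_iL(g_i)<\infty$, then $g_i(\bb)\to g(\bb)$.
\end{enumerate}

We denote by $\rho(\bb,E)$ the value at $\bb$ of the function $\rho(\cdot,E)$. We call $\bb$ \emph{remote} if $\inf_{z\in\NN}\rho(\bb,z)>0$. In that case, by (P1) and (P2), $\rho(\bb,R)>0$ for every countable nonempty $R\subset\NN$.

\subsection{Construction of $\MM$}
For $t\in\Nat$ and $u\ge0$ put
\[
\sigma_t(u)=\sup_{n\notin I_t}\frac{\min\{k_nu,1\}}{\log k_n}.
\]
The function $\sigma_t$ is nondecreasing, subadditive, continuous and bounded by $1$, and $\sigma_t(0)=0$. Since $k_{n-1}\le\log k_n\le k_n^{1/2}$, we have
\begin{equation}\label{eq:gauge}
\sigma_t(1/k_n)\le k_n^{-1/2}\ \text{ if }n\in I_t,\qquad \sigma_t(1/k_n)\ge\frac1{\log k_n}\ \text{ if }n\notin I_t.
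\end{equation}

Let $\MM=\{0\}\cup(\Nat\times G)$. We call $\{t\}\times G$ the $t$th \emph{level}, and we regard $\{0\}$ as level $0$. Put $F_0=0$ and $F_{(t,x)}=tf_x$. Let
\[
e((t,x),(t,y))=\sigma_t(\Delta(x,y)),\qquad e(0,0)=0,
\]
and let $e(a,b)=1$ if $a$ and $b$ lie on different levels. Then $e$ is a pseudometric, so
\[
d(a,b)=\max\{\|F_a-F_b\|_\infty,\ e(a,b)\}
\]
is a metric on $\MM$. Note that $d(a,b)=\|F_a-F_b\|_\infty$ for points on different levels. In particular, $d((t,x),0)=t$.

Fix $0<\theta\le1$ and equip $\MM$ with the metric $\rho=d^\theta$. By Lemma~\ref{lem:comb}(i) and \eqref{eq:gauge}, the maps
\[
G_{k_n}\ni x\mapsto(t,x),\qquad n\in I_t,
\]
form a $t$-point of $\MM$, which we denote by $\infty_t$. The next result says that there is essentially no other remote $t$-point.

\begin{Proposition}\label{prop:unique}
Let $\yy=(y_n\colon A_n\to\MM)_{n\in I}$ be a remote $t$-point of $(\MM,d^\theta)$. Then $g(\yy)=g(\infty_t)$ for every Lipschitz map $g$ from $(\MM,d^\theta)$ into a separable complete metric space.
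\end{Proposition}

\begin{proof}
The function $\rho(\cdot,0)$ takes values in a closed discrete set. After discarding finitely many indices and null sets, we may therefore assume that all the $y_n$ take values in a single level $s$. Since $\yy$ is remote, $s\ge1$. We identify this level with $G$, where $\rho=\max\{s\Delta,\sigma_s(\Delta)\}^\theta\ge\Delta$.

\emph{Step 1.} Let $(\phi_j)_{j\in\Gamma}$, $|\Gamma|\le\aleph_1$, be uniformly Lipschitz nonnegative functions on $G$, only finitely many of which are nonzero at each point. Put $\phi_E=\sup_{j\in E}\phi_j$ and $\phi_\emptyset=0$. We claim that if $\phi_j(\yy)=0$ for all $j$, then $\phi_\Gamma(\yy)=0$.

Regard $\Gamma$ as a subset of $\{0,1\}^\Nat$. Since $\phi_{E\cup E'}=\max\{\phi_E,\phi_{E'}\}$, repeated bisection gives decreasing sets $E_i$ with $\phi_{E_i}(\yy)=\phi_\Gamma(\yy)$ whose intersection $E$ has at most one element. We have $\phi_{E_i}\to\phi_E$ pointwise, so the claim follows from (P2).

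\emph{Step 2.} For a club $C$ and $\alpha\in C\cup\{0\}$, let $\alpha^+$ be the least element of $C$ above $\alpha$. The \emph{blocks} $[\alpha,\alpha^+)$ partition $\omega_1$. The function
\[
J_C(y)=\max_{\alpha\in C\cup\{0\}}\bigl(f_y(\alpha)-f_y(\alpha^+)\bigr)
\]
is the largest proportion of coordinates of $y$ in one block. It is $2$-Lipschitz for $\Delta$. We claim that
\begin{equation}\label{eq:J}
J_C(\yy)=0\quad\text{for every club }C.
\end{equation}

By \eqref{eq:isolated}, the functions $\Ind_{\{y\}}$, $y\in G_l$, are uniformly Lipschitz. They vanish at $\yy$, since otherwise $y_n=y$ a.e.\ for large $n$ and $\yy$ is not remote. Step 1 gives $\Ind_{G_l}(\yy)=0$. So, for each $l$ and all large $n$, the tuple $y_n(x)$ has more than $l$ coordinates for a.e.\ $x$.

Let $f_\yy(\alpha)$ be the value at $\yy$ of the function $y\mapsto f_y(\alpha)$. Then $f_\yy(0)=1$, and the preceding paragraph gives $f_\yy(\alpha+1)=f_\yy(\alpha)$. By (P2), $f_\yy(\alpha_i)\to f_\yy(\alpha)$ if $\alpha_i\uparrow\alpha$. Transfinite induction yields $f_\yy\equiv1$. Now \eqref{eq:J} follows from Step 1, applied to the functions $y\mapsto f_y(\alpha)-f_y(\alpha^+)$.

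\emph{Step 3.} We show that $s=t$. Suppose not, fix $n\in I$, and put $k=k_n$. Shrink $A_n$ so that $y_n(x)$ has constant length, and apply Lemma~\ref{lem:comb}(ii) to each of its coordinates in turn. We obtain a positive set $A\subset A_n$ and a function $\eta$ such that, for $x\in A$, all coordinates of $y_n(x)$ lie in $\bigcup_{i=0}^k[x_i,\eta(x_i))$.

Choose a club $C$ with $\eta(\alpha)\le\alpha^+$ for all $\alpha\in C\cup\{0\}$. For $x$ in the positive set $A\cap[C]^k$, the tuple $y_n(x)$ meets at most $k+1$ blocks, so $J_C(y_n(x))\ge1/(2k)$. The function $\phi=\sigma_s(J_C/2)^\theta$ is $1$-Lipschitz for $\rho$, and $\phi(\yy)=0$ by \eqref{eq:J}. Since $n\notin I_s$, Lemma~\ref{lem:eval} and \eqref{eq:gauge} give
\[
\varepsilon_n\ge\sigma_s\bigl(1/(4k_n)\bigr)^\theta\ge(4\log k_n)^{-\theta}.
\]
This holds for all $n\in I$, which contradicts $\varepsilon_n=O(k_n^{-\gamma})$.

\emph{Step 4.} Let $g$ be as in the statement and let $\varepsilon>0$. If $m\in I_t$ is large and $l=k_m$, there is a club $C$ such that $g(z)$ is within $\varepsilon$ of $g(\infty_t)$ for all $z\in[C]^l$. By \eqref{eq:J}, there is $y\in G$ with $J_C(y)\le1/l$ such that $g(y)$ is within $\varepsilon$ of $g(\yy)$. Define
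\[
z_j=\min\{\beta\in C\colon1-f_y(\beta)\ge j/l\},\qquad j=1,\dots,l.
\]
Each $z_j$ is the right endpoint of a block. For $\alpha\in C\cup\{0\}$, the number of indices $j$ with $z_j\le\alpha$ is $\lfloor l(1-f_y(\alpha))\rfloor$. This number grows by at most one from $\alpha$ to $\alpha^+$, so $z=(z_1,\dots,z_l)\in[C]^l$.

For $\beta\in[\alpha,\alpha^+)$ we have $|f_z(\beta)-f_y(\alpha)|\le2/l$ and $|f_y(\beta)-f_y(\alpha)|\le1/l$. Thus $\Delta(y,z)\le3/l$, and
\[
\dist(g(\yy),g(\infty_t))\le2\varepsilon+L(g)\max\{3t/l,\sigma_t(3/l)\}^\theta.
\]
Let $m\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{From virtual points of $\F_p(\NN)$ to virtual points of $\NN$}\label{sec:extract}
\noindent
When $p<1$ there may be too few linear functionals, so we test against vector-valued maps instead.

\begin{Convention}\label{conv}
From now on a $p$-metric space $(\NN,d)$ is regarded as a metric space with the metric $\rho=d^p$, and a $p$-Banach space carries the metric given by $|y|_p:=\|y\|^p$. Real-valued functions are measured in the usual metric of $\mathbb R$. The constants $L(\cdot)$ refer to these metrics.

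A \emph{test map} is a Lipschitz map $g$ from $\NN$ into a separable $p$-Banach space with $g(0)=0$. Thus $L(g)=\|\widehat g\|^p=L(\widehat g)$. For example, if $\phi\colon\NN\to[0,\infty)$ is Lipschitz and $\phi(0)=0$, then
\[
\chi_\phi(z)=\Ind_{(0,\phi(z)]}\in L_p(0,\infty)
\]
is a test map with $L(\chi_\phi)=L(\phi)$.
\end{Convention}

\begin{Proposition}\label{prop:extract}
Let $\NN$ be a $p$-metric space and let $\bmu$ be a $t$-point of $\F_p(\NN)$. There is a countable set $R\subset\NN$ with the following property. If $g$ is a test map with $g|_R=0$ and $\widehat g(\bmu)\ne0$, then $g(\bb)\ne0$ for some remote $t$-point $\bb$ of $\NN$.
\end{Proposition}

\begin{proof}
Write $\bmu=(\mu_n\colon A_n\to\F_p(\NN))_{n\in I}$, let $\gamma$ be as in Definition~\ref{def:point}, and put $\xi(h)=\widehat h(\bmu)$ for test maps $h$. By (P1), $\xi$ is linear and commutes with bounded operators on the target. Pointwise convergence of uniformly Lipschitz test maps passes to their linearizations, so (P2) applies to $\xi$ as well.

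\emph{Step 1: the set $R$.} Each $\mu_n(x)$ is within $k_n^{-\gamma}$ of a finite linear combination of vectors $\delta(b_{n,j}(x))$. After shrinking $A_n$, we may assume that $j$ runs over $1,\dots,m_n$, with $m_n$ independent of $x$. By Lemma~\ref{lem:eval} there is a constant $K_1$ such that
\begin{equation}\label{eq:small}
|\xi(h)|_p\le K_1L(h)k_n^{-\gamma}
\end{equation}
whenever $h$ vanishes on $\bigcup_jb_{n,j}(A)$ for some positive $A\subset A_n$.

For $j=1,\dots,m_n$ in turn, let $\tau_{n,j}$ be the infimum of the radii of the closed balls whose preimage under $b_{n,j}$ is positive. Shrink $A_n$ so that $b_{n,j}(A_n)$ lies in a ball of radius $\tau_{n,j}+1/n$, with center $z_{n,j}$. Let $R$ be the set of all these centers. If $b_{n,j}$ maps a positive subset of $A_n$ into a ball of radius $c$, then $\tau_{n,j}\le c$, and so
\begin{equation}\label{eq:R}
\rho(b_{n,j}(x),R)\le c+1/n,\qquad x\in A_n.
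\end{equation}

\emph{Step 2: a localization inequality.} For $E\subset\NN$, let $\nu(E)$ be the supremum of $|\xi(h)|_p$ over all test maps $h$ that vanish off $E$ and satisfy $L(h)\le1$ and $\sup|h|_p\le1$. Put
\[
r_n=k_n^{-\gamma/2},\qquad U_{n,j}(A)=\{z\in\NN\colon\rho(z,b_{n,j}(A))\le r_n\}.
\]
We claim that, for $n\in I$ and positive $A\subset A_n$,
\begin{equation}\label{eq:slice}
\nu(E)\le3K_1r_n+\frac3{r_n}\sum_{j=1}^{m_n}\nu\bigl(E\cap U_{n,j}(A)\bigr).
\end{equation}

Let $h\colon\NN\to Y$ be admissible for $\nu(E)$. Put $\psi_0=1$, $\psi_{m_n+1}=0$, and
\[
\psi_j=\min\{\psi_{j-1},\ \rho(\cdot,b_{n,j}(A))/r_n\},\qquad 1\le j\le m_n.
\]
Define test maps with values in the separable $p$-Banach space $L_p([0,1];Y)$ by
\[
h_j(z)=\Ind_{(\psi_j(z),\psi_{j-1}(z)]}\otimes h(z),\qquad 1\le j\le m_n+1.
\]
Then $\sup|h_j|_p\le1$ and $L(h_j)\le1+2/r_n\le3/r_n$. Since $\sum_jh_j=\Ind\otimes h$, we have $|\xi(h)|_p\le\sum_j|\xi(h_j)|_p$. For $j\le m_n$ the map $h_j$ vanishes off $E\cap U_{n,j}(A)$, while $h_{m_n+1}$ vanishes on $\bigcup_jb_{n,j}(A)$. Hence \eqref{eq:small} yields \eqref{eq:slice}.

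\emph{Step 3: heavy families.} Let $P$ be a positive set. Call a family of sets $E(P')\subset\NN$, indexed by the positive sets $P'\subset P$, \emph{heavy} if it is increasing in $P'$ and there is $c>0$ with $\nu(E(P'))\ge c$ for all $P'$. Given such a family, we claim that for every sufficiently large $n\in I$ there are $j\le m_n$ and positive sets $P^*\subset P$, $A^*\subset A_n$ such that:
\begin{enumerate}[label=(\alph*)]
\item the family $(U_{n,j}(A'))_{A'\subset A^*}$ is heavy;
\item $E(P')\cap U_{n,j}(A')\ne\emptyset$ for all positive $P'\subset P^*$ and $A'\subset A^*$.
\end{enumerate}

Indeed, let $3K_1r_n<c/2$ and suppose that the claim fails for $n$. Start with $P'=P$ and $A'=A_n$. For $j=1,\dots,m_n$ in turn, the failure of (a) or of (b) allows us to shrink $P'$ and $A'$ so that
\[
\nu\bigl(E(P')\cap U_{n,j}(A')\bigr)<\frac{c\,r_n}{6m_n}.
\]
Further shrinking preserves this inequality. At the end \eqref{eq:slice} gives $\nu(E(P'))<c$, a contradiction.

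\emph{Step 4: the initial family.} Let $g\colon\NN\to Y$ be as in the statement. For $i\ge2$ put $\varphi_i(0)=0$ and
\[
\varphi_i(v)=\min\{1,(\log i-|\log v|)_+\},\qquad v>0.
\]
Let $g_i=\Ind_{(0,\varphi_i(|g|_p)]}\otimes g$. Since $|\varphi_i(v)-\varphi_i(v')|\min\{v,v'\}\le|v-v'|$, we have $L(g_i)\le2L(g)$. Also $g_i\to\Ind\otimes g$ pointwise, so $\xi(g_i)\ne0$ for some $i$. This $g_i$ is bounded and vanishes off
\[
E_0=\{z\colon|g(z)|_p\ge1/i\}.
\]
Therefore $\nu(E_0)>0$, and the constant family $E_0$ is heavy.

\emph{Step 5: the $t$-point.} Apply Step 3 to the constant family $E_0$, with an index $n_1$ so large that
\begin{equation}\label{eq:n1}
3L(g)\sum_{m\ge n_1}r_m<1/i.
\end{equation}
Then apply it to the heavy family given by (a), with an index $n_2>n_1$, and so on. Each positive set produced in this way is shrunk just once more, at the following stage. We obtain indices $n_1<n_2<\cdots$ in $I$, indices $j_l$, and positive sets $P_l\subset A_{n_l}$ such that
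\[
E_0\cap U_{n_1,j_1}(A)\ne\emptyset\quad\text{for all positive }A\subset P_1,
\]
and
\[
U_{n_l,j_l}(A)\cap U_{n_{l+1},j_{l+1}}(A')\ne\emptyset\quad\text{for all positive }A\subset P_l,\ A'\subset P_{l+1}.
\]

By the second property, the maps $b_{n_l,j_l}|_{P_l}$ form a $t$-point $\bb$ of $\NN$, with constant $2$ and exponent $\gamma/2$. The first property, Lemma~\ref{lem:eval} and \eqref{eq:n1} give
\[
|g(\bb)|_p\ge\frac1i-L(g)\Bigl(r_{n_1}+2\sum_{m\ge n_1}r_m\Bigr)>0.
\]
As $|g|_p\le L(g)\rho(\cdot,R)$, it follows that $\rho(\bb,R)>0$.

Finally, suppose that $z\in\NN$ and $\rho(\bb,z)<c$. For large $l$, the map $b_{n_l,j_l}$ sends a positive set into the ball of radius $c$ about $z$. By \eqref{eq:R}, $\rho(\bb,R)\le c$. Thus $\inf_z\rho(\bb,z)\ge\rho(\bb,R)>0$, so $\bb$ is remote.
\end{proof}

\section{Lower bounds for the distortion}\label{sec:lower}
\noindent
Fix $0<p\le\theta\le1$ and let $\MM_\theta$ be the $p$-metric space $(\MM,d^{\theta/p})$. Under Convention~\ref{conv} its metric is $\rho=d^\theta$, as in Section~\ref{sec:space}. Theorem~\ref{thm:A} concerns $\theta=p$, and Theorem~\ref{thm:B} concerns $\theta=p/q>p$.

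\subsection{Isomorphisms act on virtual points by weights}

\begin{Lemma}\label{lem:tests}
Let $t\in\Nat$.
\begin{enumerate}[label=(\roman*)]
\item Every test map $g$ on $\MM_\theta$ satisfies $|g(\infty_{t+1})-g(\infty_t)|_p\le L(g)$.
\item For every countable $R\subset\MM$ there is a test map $g\colon\MM_\theta\to L_p(0,\infty)$ with $L(g)\le1$, $g|_R=0$, and
\[
g(\infty_{t+1})=\Ind_{(0,(t+1)^\theta]},\qquad g(\infty_t)=\Ind_{(0,(t+1)^\theta-1]}\ne0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $d((t,x),(t+1,y))\le1+t\Delta(x,y)$. Combine this with Lemmas~\ref{lem:comb}(i) and~\ref{lem:eval}.

(ii) Choose $\alpha<\omega_1$ above all coordinates of the points of $R$. Then $F_a(\alpha)=0$ on $R\cup\{0\}$, while $F_{(s,x)}(\alpha)=s$ for all $s$, all $k$ and a.e.\ $x\in G_k$. Take $g=\chi_\phi$, where
\[
\phi(a)=\bigl((t+1)^\theta-|t+1-F_a(\alpha)|^\theta\bigr)_+ .\qedhere
\]
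\end{proof}

\begin{Lemma}\label{lem:scalar}
For every $t$-point $\bmu$ of $\F_p(\MM_\theta)$ there are a countable set $R\subset\MM$ and a scalar $\lambda$ such that $\widehat g(\bmu)=\lambda g(\infty_t)$ for all test maps $g$ vanishing on $R$.
\end{Lemma}

\begin{proof}
Let $R$ be given by Proposition~\ref{prop:extract}, and consider only test maps that vanish on $R$. By Proposition~\ref{prop:unique}, $g(\infty_t)=0$ implies $\widehat g(\bmu)=0$. Applying this to $g$ followed by the quotient map modulo the span of $g(\infty_t)$, we see that $\widehat g(\bmu)=\lambda_g\,g(\infty_t)$ for some scalar $\lambda_g$.

By Lemma~\ref{lem:tests}(ii) there is $g_0$ with $g_0(\infty_t)\ne0$. Applying the same conclusion to the map $(g_0,g)$ into the direct sum of the targets shows that $\lambda=\lambda_{g_0}$ works for all $g$.
\end{proof}

\begin{Proposition}\label{prop:rigid}
Let $\B$ be a $p$-metric space and let $T$ be an isomorphism from $\F_p(\MM_\theta)$ onto $\F_p(\B)$. There are countable sets $R\subset\MM$ and $R'\subset\B$ and, for each $t\in\Nat$, a $t$-point $\bb_t$ of $\B$ and a scalar $\lambda_t\ne0$, with the following properties. If $g$ and $h$ are test maps on $\MM_\theta$ and $\B$ with $\widehat g=\widehat hT$, then:
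\begin{enumerate}[label=(\roman*)]
\item $g|_R=0$ implies $h|_{R'}=0$;
\item $h|_{R'}=0$ implies $h(\bb_t)=\lambda_tg(\infty_t)$ for all $t$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The relation $\widehat g=\widehat hT$ is a bijection between the test maps on the two spaces. Every vector of a free space lies in the closed span of countably many vectors $\delta(z)$. Hence, for each countable subset of one space, there is a countable subset of the other such that a test map vanishing on the latter corresponds to a test map vanishing on the former.

Fix $t$ and apply Proposition~\ref{prop:extract} to the $t$-point $\bmu=T\delta(\infty_t)$ of $\F_p(\B)$. By the preceding remark and Lemma~\ref{lem:tests}(ii), there are corresponding test maps $g$, $h$ such that $h$ vanishes on the countable set so obtained and $\widehat h(\bmu)=g(\infty_t)\ne0$. Therefore $\B$ has a remote $t$-point $\bb_t$.

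Next apply Lemma~\ref{lem:scalar} to the $t$-point $T^{-1}\delta(\bb_t)$. We obtain a countable set $R_t\subset\MM$ and a scalar $\lambda_t$ such that $h(\bb_t)=\lambda_tg(\infty_t)$ whenever $g|_{R_t}=0$.

Choose a countable set $R'\ni0$ such that $h|_{R'}=0$ forces $g$ to vanish on $\bigcup_tR_t$. This gives (ii). Then choose $R$ so that (i) holds. Finally, apply (ii) to $h=\chi_{\rho(\cdot,R')}$. Since $|h(\bb_t)|_p=\rho(\bb_t,R')>0$, we get $\lambda_t\ne0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
The upper bound in Theorem~\ref{thm:A} is \eqref{eq:known}. The remaining assertions of both theorems are contained in the following result.

\begin{Theorem}
Let $\B$ be a bounded $p$-metric space and let $T$ be an isomorphism from $\F_p(\MM_\theta)$ onto $\F_p(\B)$. Then $\theta=p$ and $\|T\|\,\|T^{-1}\|\ge3^{1/p}$.
\end{Theorem}

\begin{proof}
Normalize so that $\|T^{-1}\|=1$, and put $D=\|T\|^p$. Let $R$, $R'$, $\bb_t$ and $\lambda_t$ be as in Proposition~\ref{prop:rigid}. Fix $t$ and write
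\[
a_t=(t+1)^\theta-1,\qquad v_t=|1-\lambda_t/\lambda_{t+1}|^p.
\]

We first use $T^{-1}$. Let $g$ be the test map of Lemma~\ref{lem:tests}(ii), and let $h$ be the corresponding test map on $\B$. Then $L(h)\le1$, $h|_{R'}=0$, and
\[
h(\bb_{t+1})=\lambda_{t+1}\Ind_{(0,a_t+1]},\qquad h(\bb_t)=\lambda_t\Ind_{(0,a_t]}.
\]
Consequently,
\begin{align*}
H&:=|h(\bb_{t+1})|_p=|\lambda_{t+1}|^p(1+a_t),\\
\ell&:=|h(\bb_{t+1})-h(\bb_t)|_p=|\lambda_{t+1}|^p(1+v_ta_t).
\end{align*}
By (P1), $H\le\sup_{b\in\B}\rho(b,0)<\infty$. Since $\theta\ge p$, this gives
\begin{equation}\label{eq:decay}
|\lambda_t|=O(1/t).
\end{equation}

We now use $T$. The function
\[
\phi(b)=\bigl(H-|h(\bb_{t+1})-h(b)|_p\bigr)_+
\]
is $1$-Lipschitz on $\B$ and vanishes on $R'\cup\{0\}$. Moreover, $\phi(\bb_{t+1})=H$ and $\phi(\bb_t)=(H-\ell)_+$. The test map $g'$ on $\MM_\theta$ that corresponds to $\chi_\phi$ satisfies $L(g')\le D$. By Lemma~\ref{lem:tests}(i) and Proposition~\ref{prop:rigid}(ii),
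\begin{align*}
D&\ge\bigl|\lambda_{t+1}^{-1}\Ind_{(0,H]}-\lambda_t^{-1}\Ind_{(0,(H-\ell)_+]}\bigr|_p\\
&=|\lambda_{t+1}|^{-p}\min\{H,\ell\}+|\lambda_{t+1}^{-1}-\lambda_t^{-1}|^p\,(H-\ell)_+\\
&=1+a_t\min\{1,v_t\}+a_tv_t(1-v_t)_+\,|\lambda_{t+1}/\lambda_t|^p.
\end{align*}
As $a_t\to\infty$, this forces $v_t\to0$, and hence $\lambda_{t+1}/\lambda_t\to1$. Therefore
\begin{equation}\label{eq:D}
D\ge1+2\limsup_{t\to\infty}t^\theta v_t.
\end{equation}

Suppose that $\limsup_tt^pv_t<1$. Then there is $c<1$ such that $|\lambda_t|\le(1+c/t)|\lambda_{t+1}|$ for all large $t$. It follows that $\inf_tt^c|\lambda_t|>0$, contrary to \eqref{eq:decay}. Thus $\limsup_tt^pv_t\ge1$. Since $D$ is finite, \eqref{eq:D} rules out $\theta>p$. For $\theta=p$ it gives $D\ge3$.
\end{proof}

\begin{Remark}\label{rem:open}
The argument depends on the $\sigma$-ideals of null sets over $\omega_1$. We do not know whether Theorems~\ref{thm:A} and~\ref{thm:B} have separable witnesses. Also, if $p<1$ and the bounded space is required to be metric rather than $p$-metric, Theorems~\ref{thm:A} and~\ref{thm:C} place the optimal constant between $3^{1/p}$ and $(2+2^{1-p})^{1/p}$. We have not determined its exact value.
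\end{Remark}

\end{document}
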